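\documentclass[twoside]{amsart}
\usepackage{amssymb}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Mot}{\operatorname{Mot}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\renewcommand{\L}{\mathbf{L}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}

\begin{document}

\title[The transcendental motive from one Chern class]{The transcendental motive of a cubic fourfold from one Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

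\begin{abstract}
Let $X$ be a smooth cubic fourfold and $F$ its Fano variety of lines. This note gives a short proof of the theorem of Bolognesi and Pedrini that $t(X)\simeq h_2^{tr}(F)(1)$ for a suitable Chow-K\"unneth decomposition of $F$, and that $X$ and $F$ generate the same category of Chow motives. The pairs of points on a line of $X$ form the zero locus of a section of a rank two bundle on the blow-up of $X\times X$ along the diagonal. The second Chern class of this bundle yields the projectors, the inverse of the Abel-Jacobi map and both inclusions of categories. It also leads to a direct proof that $t(X)\simeq t_2(S)(1)$ when $F$ is the Hilbert square of a K3 surface $S$.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex, and Chow groups $A^*$ and cohomology groups $H^*$ have rational coefficients. As in \cite{BP} and \cite{KMP}, $\sM_{rat}(\C)$ is the covariant category of Chow motives. A morphism $(V,\theta,m)\to (V',\theta',n)$ is an element of $\theta'\circ A_{\dim V+m-n}(V\times V')\circ\theta$, and $M(r)=M\otimes \L^{r}$, with $\L$ the Lefschetz motive. We write $\Mot(V)$ for the full pseudo-abelian tensor subcategory generated by $h(V)$ and $\L$, twists of both signs being allowed. A correspondence $\Gamma$ acts by $\Gamma_*$ and by $\Gamma^*=(\Gamma^t)_*$. Inside a composition of correspondences, a class $a\in A^*(V)$ stands for multiplication by $a$, that is for $\Delta_*a$.

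A {\it Chow-K\"unneth decomposition} of $V$ is a decomposition of $\Delta_V$ into orthogonal idempotents $\pi_i$ such that $\pi_i^*$ is the projection of $H^*(V)$ onto $H^i(V)$. We put $h_i(V)=(V,\pi_i)$. The motive of a smooth cubic fourfold $X\subset\P^5$ is a sum of powers of $\L$ and of one further summand, the {\it transcendental motive} $t(X)$, whose definition is recalled in Sect.~2.

Let $F$ be the Fano variety of lines on $X$ and let $P\subset F\times X$ be the universal line, with projections $p:P\to F$ and $q:P\to X$. Let $\gamma\in A^1(X)$ be the hyperplane class and $g\in A^1(F)$ the Pl\"ucker class. In Sect.~2 we prove the main theorem of Bolognesi and Pedrini \cite[Thm.~1.2, stated precisely in Thm.~2.5]{BP}.

\begin{thm}\label{main}
For every smooth cubic fourfold $X$ there is a Chow-K\"unneth decomposition of $F$, with $h_2(F)=h_2^{alg}(F)\oplus h_2^{tr}(F)$, such that $P$ induces an isomorphism
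$$h_2^{tr}(F)(1)\simeq t(X).$$
Moreover $\Mot(X)=\Mot(F)$.
\end{thm}

In Sect.~3 the same computation gives their second theorem \cite[Thm.~1.3]{BP}, in which $t_2(S)$ is the transcendental motive of a surface, as defined in \cite{KMP}.

\begin{thm}\label{second}
If $F\simeq S^{[2]}$ for a K3 surface $S$, then $t_2(S)(1)\simeq t(X)$ and $\Mot(X)=\Mot(F)=\Mot(S)$.
\end{thm}

The proof of Thm.~\ref{main} in \cite{BP} rests on the Chow-K\"unneth and Fourier decompositions of Shen and Vial \cite{SV1,SV2}, and then passes from Chow groups to motives. B\"ulles \cite[Prop.~2.4]{Bull} shows that $t(X)$ is a summand of a twist of $h(F)$, using Shen's theorem that lines generate $A_1(X)$ universally \cite{Shen}. For the inclusion $\Mot(F)\subset\Mot(X)$ both papers rely on Laterveer \cite{Lat}, who lifts to Chow motives the birational map of Galkin-Shinder \cite{GS} and Voisin \cite{Vois} from $X^{[2]}$ to a projective bundle over $X$. His result also follows from the fact that this map is a standard flip, see \cite{BFR,Ji}. Fu, Laterveer and Vial \cite[Thm.~3]{FLV} determine the whole of $h(F)$, by means of the Franchetta property for $F\times F$ and for powers of $X$.

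Our proof uses none of these theorems. Let $Y$ be the blow-up of $X\times X$ along the diagonal, with exceptional class $e$ and hyperplane classes $\gamma_1,\gamma_2$. The subvariety $Z=P\times_FP$ of $Y$ has class
$$[Z]=(2\gamma_1+\gamma_2-2e)(\gamma_1+2\gamma_2-3e).$$
Multiplying by powers of $g=\gamma_1+\gamma_2-e$ and pushing down to $X\times X$ gives the projectors of $F$ and the isomorphism. Restricting to a fiber of $Z\to F$ shows that $h(F)(2)$ is a summand of $h(Y)$. Both are identities of correspondences, so no knowledge of the Chow groups of $F$ is needed.

Several of the ideas are borrowed. The locus $Z$, taken in $X^{[2]}$, and its description through the third point of intersection of a secant line come from \cite{GS} and \cite[Prop.~2.9]{Vois}; the same geometry is used in \cite{Shen}. Embedding the invariants of $F$ by means of the normal bundle of this locus is part of the flip arguments of \cite{BFR,Ji}. The constant $-6$ in Prop.~\ref{key} is known in cohomology from \cite{BD} and on Chow groups from \cite{SV2}. The contribution of this note is to derive the whole theorem from the displayed formula.

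Besides standard intersection theory \cite{Ful} and the blow-up formula for motives \cite{Ma}, we quote the following facts.

\smallskip
\noindent (A) \cite{AK,BD} Let $U$ be the tautological subbundle on $G=\Gr(2,6)$ and $f$ the equation of $X$. The zero scheme $F$ of $f\in H^0(G,\Sym^3U^\vee)$ is a smooth connected fourfold without odd cohomology. The map $P^*:H^4(X)\to H^2(F)$ is bijective and $P^*\gamma^2=g$.

\smallskip
\noindent (B) \cite[Thm.~1]{BS} Since $A_0(X)=\Q$ and $H^3(X)=0$, the cycle map $A^2(X)\to H^4(X)$ is injective. This already enters the definition of $t(X)$.

\smallskip
\noindent (C) \cite[Thm.~3.18]{Vial} A morphism in $\sM_{rat}(\C)$ that is surjective on all Chow groups has a right inverse. Applied to $0\to M$, this says that a motive with zero Chow groups is zero. Hence a morphism that is bijective on all Chow groups is an isomorphism.

\smallskip
Fact (C) is not used in the proof of Thm.~\ref{main}.

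\section{The motives of a cubic fourfold and of its variety of lines}

This section recalls the definition of $t(X)$, computes the class of $Z$ (Lemma~\ref{class}) and deduces Thm.~\ref{main} with explicit projectors (Thm.~\ref{fano}).

Let $R\subset A^*(X\times X)$ be the subalgebra generated by $\gamma_1=\gamma\times X$ and $\gamma_2=X\times\gamma$. The self-intersection formula for $\iota:X\to\P^5$ gives
\begin{equation}\label{hyper}
3\Delta_*\gamma=(\iota\times\iota)^*\Delta_{\P^5}\in R.
\end{equation}
Since $\deg\gamma^4=3$, the correspondence
$$\pi=\Delta_X-\tfrac13\sum_{0\le i\le 4}\gamma^i\times\gamma^{4-i}$$
is a symmetric idempotent, and it projects $H^*(X)$ onto $H^4(X)_{prim}$. It kills every power of $\gamma$, so $\pi\circ R=0$.

By (B) and the Hodge-Riemann relations, the intersection form on $A^2(X)$ is positive definite. Choose an orthogonal basis $\gamma^2,D_2,\dots,D_{\rho_2}$ and set
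$$\pi_4^{tr}=\pi-\sum_{2\le i\le\rho_2}\frac{D_i\times D_i}{\deg D_i^2},\qquad t(X)=(X,\pi_4^{tr}).$$
This is the motive defined in \cite{BP}. We have
\begin{equation}\label{CK}
h(X)\simeq (X,\pi)\oplus\bigoplus_{0\le i\le4}\L^i,\qquad (X,\pi)\simeq(\L^2)^{\oplus(\rho_2-1)}\oplus t(X).
\end{equation}

Let $\sigma:Y\to X\times X$ be the blow-up of the diagonal. It is the strict transform of $X\times X$ in the blow-up $\P(U)\times_G\P(U)$ of $\P^5\times\P^5$ along the diagonal. Thus a point of $Y$ is a triple $(x,y,l)$, where $l\subset\P^5$ is a line, $x,y\in l$, and $f|_l$ vanishes on the divisor $x+y$. We keep the names $U,g,\gamma_1,\gamma_2$ for the pull-backs to $Y$. The Pl\"ucker coordinates $x_iy_j-x_jy_i$ generate the ideal of the diagonal, so
\begin{equation}\label{plucker}
g=\gamma_1+\gamma_2-e.
\end{equation}
The triples with $l\subset X$ form the smooth subvariety $Z=P\times_FP$, of codimension $2$ in $Y$. Let $j:Z\to Y$ be the inclusion and $r:Z\to F$ the projection, whose fibers are the surfaces $l\times l$.

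\begin{lm}\label{class}
In $A^2(Y)$ we have
$$[Z]=(2g-\gamma_2)(3g-2\gamma_1-\gamma_2)=(2\gamma_1+\gamma_2-2e)(\gamma_1+2\gamma_2-3e).$$
\end{lm}

\begin{proof}
Let $M_1,M_2\subset U^\vee$ be the line bundles on $Y$ of linear forms on $l$ vanishing at $x$ and at $y$ respectively. Then $U^\vee/M_i=\sO(\gamma_i)$, so $c_1(M_i)=g-\gamma_i$, and $U^\vee$ has Chern roots $\gamma_1$ and $g-\gamma_1$. Multiplication of forms embeds
$$N=M_1\otimes M_2\otimes U^\vee$$
in $\Sym^3U^\vee$ as the rank two subbundle of cubic forms vanishing on $x+y$. Hence $f$ is a section of $N$. Its zero scheme is the preimage of $F$ in $Y$. This is $Z$, because $Z$ is already the scheme-theoretic preimage of $F$ in $\P(U)\times_G\P(U)$. Therefore $[Z]=c_2(N)$. The Chern roots of $N$ are $2g-\gamma_2$ and $3g-2\gamma_1-\gamma_2$, and (\ref{plucker}) gives the second expression.
\end{proof}

We also regard $Z$ as the correspondence $j_*\circ r^*:h(F)(2)\to h(Y)$. The base change, projection and self-intersection formulas hold as identities of correspondences, since they remain valid after taking the product with any smooth projective variety.

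\begin{prop}\label{key}
For $k\ge0$ let $\Gamma_k=P\circ g^k\circ P^t\in A^{k+2}(X\times X)$. Then

{\rm (i)} $\Gamma_k\in R$ for $k\neq2$, and
$$\Gamma_0=(2\gamma_1+\gamma_2)(\gamma_1+2\gamma_2),\qquad \Gamma_2=\Gamma_0\cdot(\gamma_1+\gamma_2)^2-6\Delta_X;$$

{\rm (ii)} $Z^t\circ Z=2\Delta_F$.
\end{prop}

\begin{proof}
(i) We have $\Gamma_k=q_*\circ p^*\circ g^k\circ p_*\circ q^*$. Base change for $Z=P\times_FP$ and Lemma~\ref{class} give
$$\Gamma_k=\sigma_*([Z]\cdot g^k)=\sigma_*\big((2\gamma_1+\gamma_2-2e)(\gamma_1+2\gamma_2-3e)(\gamma_1+\gamma_2-e)^k\big).$$
For $n\geq1$ we have $\sigma_*e^n=(-1)^{n-1}\Delta_*s_{n-4}(T_X)$, where $s(T_X)=(1+3\gamma)(1+\gamma)^{-6}$ is the Segre class \cite[Cor.~4.2.2]{Ful}. In particular $\sigma_*e^n=0$ for $n=1,2,3$, and $\sigma_*e^4=-\Delta_X$. So the terms involving $e$ contribute nothing if $k<2$, and contribute $\sigma_*(6e^4)=-6\Delta_X$ if $k=2$. If $k>2$ they contribute a multiple of $\Delta_*\gamma^{k-2}=\gamma_1^{k-3}\cdot\Delta_*\gamma$, which lies in $R$ by (\ref{hyper}).

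(ii) By the self-intersection and projection formulas, $Z^t\circ Z=r_*\circ j^*\circ j_*\circ r^*$ is multiplication by $r_*j^*[Z]\in A^0(F)$, that is by the degree of $[Z]$ on a fiber $l\times l$. On a fiber $g=0$, so by Lemma~\ref{class} this is the degree of $\gamma_2(2\gamma_1+\gamma_2)$ on $\P^1\times\P^1$, which is $2$.
\end{proof}

The next statement is Thm.~\ref{main} in explicit form.

\begin{thm}\label{fano}
In $A^4(F\times F)$ set
$$\epsilon_i=\frac{g^i\times g^{4-i}}{\deg g^4},\qquad \varpi=-\tfrac16\, g^2\circ P^t\circ\pi\circ P,\qquad \pi_2^{tr}=-\tfrac16\, g^2\circ P^t\circ\pi_4^{tr}\circ P.$$

{\rm (i)} The correspondences $\pi_0=\epsilon_0$, $\pi_2=\epsilon_1+\varpi$, $\pi_6=\pi_2^t$, $\pi_8=\pi_0^t$ and $\pi_4=\Delta_F-\pi_0-\pi_2-\pi_6-\pi_8$ form a Chow-K\"unneth decomposition of $F$.

{\rm (ii)} We have $h_2(F)=h_2^{alg}(F)\oplus h_2^{tr}(F)$, where $h_2^{alg}(F)\simeq\L^{\oplus\rho_2}$ has cohomology $\NS(F)_\Q$ and $h_2^{tr}(F)=(F,\pi_2^{tr})$ has cohomology $H^2_{tr}(F)$. The map
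$$\pi_4^{tr}\circ P:h_2^{tr}(F)(1)\to t(X)$$
is an isomorphism, with inverse $-\frac16\,g^2\circ P^t\circ\pi_4^{tr}$.

{\rm (iii)} $\Mot(X)=\Mot(F)$.
\end{thm}

\begin{proof}
(i) Put $\Psi=\pi\circ P$ and $\Phi=-\frac16\,g^2\circ\Psi^t$, so that $\varpi=\Phi\circ\Psi$. Since $P^*\gamma=[F]$, the class $P_*g^k=(\Gamma_k)_*\gamma$ is a polynomial in $\gamma$, by Prop.~\ref{key}~(i). The same proposition and $\pi\circ R=0$ now give
$$\Psi\circ\Phi=\pi,\qquad \Psi\circ\Psi^t=0,\qquad \Phi^t\circ\Phi=0,\qquad \Psi_*g^k=0\quad(k\geq0),$$
where the first three identities come from $\Gamma_2$, $\Gamma_0$ and $\Gamma_4$. By the first one, $\varpi$ is idempotent and
\begin{equation}\label{prim}
\Psi:(F,\varpi)(1)\to(X,\pi)
\end{equation}
is an isomorphism with inverse $\Phi$. By the second and third, $\varpi\circ\varpi^t=\varpi^t\circ\varpi=0$. By the fourth, $\varpi\circ\epsilon_i=\varpi^t\circ\epsilon_i=0$ for all $i$. Since $\epsilon_i^t=\epsilon_{4-i}$, the products in the opposite order vanish too. The $\epsilon_i$ are themselves orthogonal idempotents, and hence so are the $\pi_i$.

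On cohomology $\pi_2^*$ is an idempotent that preserves degrees. Its image is $\Q g\oplus P^*H^4(X)_{prim}$, which is $H^2(F)$ by (A). By Poincar\'e duality $\pi_6^*$ is the projection onto $H^6(F)$. Clearly $\pi_0^*$ and $\pi_8^*$ are the projections onto $H^0(F)$ and $H^8(F)$. As $F$ has no odd cohomology, $\pi_4^*$ is the projection onto $H^4(F)$.

(ii) Transport the splitting (\ref{CK}) of $(X,\pi)$ through (\ref{prim}). The idempotent $\pi_4^{tr}$ becomes $\Phi\circ\pi_4^{tr}\circ\Psi=\pi_2^{tr}$, which gives the isomorphism and its inverse. The complement $h_2^{alg}(F)=(F,\pi_2-\pi_2^{tr})$ is the sum of $(F,\epsilon_1)\simeq\L$ and of $\rho_2-1$ further copies of $\L$. Its cohomology is $P^*A^2(X)\subset\NS(F)_\Q$. Since $H^1(F)=0$, we have $\NS(F)_\Q=A^1(F)$, and every $D\in A^1(F)$ satisfies $D=\pi_2^*D\in \Q g+P^*A^2(X)$. Hence
\begin{equation}\label{NS}
\NS(F)_\Q=A^1(F)=P^*A^2(X).
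\end{equation}
The cohomology of $h_2^{tr}(F)$ is therefore the Hodge substructure of $H^2(F)$ complementary to $\NS(F)_\Q$, namely $H^2_{tr}(F)$.

(iii) By (ii) and (\ref{CK}), $h(X)$ lies in $\Mot(F)$. By Prop.~\ref{key}~(ii), $h(F)(2)$ is a direct summand of
$$h(Y)\simeq h(X)^{\otimes2}\oplus h(X)(1)\oplus h(X)(2)\oplus h(X)(3),$$
so $h(F)$ lies in $\Mot(X)$.
\end{proof}

\begin{rk}\label{compare}
(1) The idempotent $\pi_4^{tr}$ kills $A^i(X)$ for $i\ne3$, because these groups are spanned by powers of $\gamma$ and the $D_i$. It sends $\beta\in A_1(X)$ to $\beta-\frac13(\deg\beta)\gamma^3$. So the only Chow group of $t(X)$ is the group $A_1(X)_{hom}$ of $1$-cycles of degree zero.

(2) The isomorphism is not tied to our choice of projector. The elements of $R$ act as zero on $A_1(X)_{hom}$, so Prop.~\ref{key}~(i) gives $\beta=-\frac16P_*(g^2\cdot P^*\beta)$ on this group. Hence $P^*$ maps $A_1(X)_{hom}$ bijectively onto the group $\sA_{hom}=P^*P_*A_0(F)_{hom}$ of \cite{SV2}. Let $\theta\in A^4(F\times F)$ be any idempotent with $\theta^*A^*(F)=\sA_{hom}$; this is the property of the Shen-Vial projector on which the proof in \cite{BP} is based. Then $\pi_4^{tr}\circ P\circ\theta:(F,\theta)(1)\to t(X)$ is an isomorphism, by (C) applied to its transpose.
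\end{rk}

\section{Cubic fourfolds whose variety of lines is a Hilbert square}

This section proves Thm.~\ref{second}, using the divisor of non-reduced subschemes in $S^{[2]}$. For any uniruled divisor $D\subset F$, Shen and Yin \cite[Prop.~1.3]{SY} show that $P_*$ identifies the image of $A_0(D)$ in $A_0(F)$ with $A_1(X)$. They use \cite{SV2} and a theorem of Charles and Pacienza. We obtain the case we need from Prop.~\ref{key}, through two lemmas that hold for every $X$.

\begin{lm}\label{onto}
For every irreducible divisor $D\subset F$ the map $P_*:A_0(D)\to A_1(X)$ is surjective.
\end{lm}

\begin{proof}
By (\ref{NS}) we can write $[D]=P^*a$ with $a\in A^2(X)$. Let $m=\deg(a\cdot\gamma^2)$. The coefficient of $\gamma_1^2\gamma_2^2$ in $\Gamma_0\cdot(\gamma_1+\gamma_2)^2$ is $14$, so
$$0<\deg(g^3\cdot D)=\deg\big(\gamma^2\cdot(\Gamma_2)_*a\big)=(3\cdot14-6)m.$$
Hence $P_*[D]=(\Gamma_0)_*a=2m[X]$ is not zero, and $W=p^{-1}(D)$ maps onto $X$. As the coefficients are rational, the group
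$$A_1(W)=p^*A_0(D)\oplus q^*\gamma\cdot p^*A_1(D)$$
maps onto $A_1(X)$. The second summand lands in $\gamma\cdot A_2(X)$, which is $\Q\gamma^3$ by (\ref{hyper}). Finally $\gamma^3$ lies in the image of the first summand, because $P_*(g^3\cdot D)=(\Gamma_3)_*a$ is a multiple of $\gamma^3$ of positive degree.
\end{proof}

\begin{lm}\label{square}
The map $\sigma_*Z_*:A_0(F)\to A_2(X\times X)$, which sends $[l]$ to $[l\times l]$, is injective.
\end{lm}

\begin{proof}
Let $z$ be in the kernel and put $\beta=Z_*z$. The class $g$ vanishes on the fibers of $r$, so $e\cdot\beta=(\gamma_1+\gamma_2)\cdot\beta$ by (\ref{plucker}). Hence $\sigma_*(e^k\cdot\beta)=(\gamma_1+\gamma_2)^k\cdot\sigma_*\beta=0$ for all $k\ge0$. Since $\sigma_*\beta=0$, the blow-up formula gives $\beta=e^2\cdot a_0+e^3\cdot a_1$, where $a_i\in A_i(X)$ is pulled back through the first projection. Then $\sigma_*(e\cdot\beta)=-\Delta_*a_1$ forces $a_1=0$, and $\sigma_*(e^2\cdot\beta)=-\Delta_*a_0$ forces $a_0=0$. So $\beta=0$, and $z=0$ by Prop.~\ref{key}~(ii).
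\end{proof}

\begin{proof}[Proof of Thm.~\ref{second}]
Let $i:D\to F\simeq S^{[2]}$ be the divisor of non-reduced subschemes. It is a $\P^1$-bundle $\tau:D\to S$, and $g$ has some degree $d>0$ on its fibers $D_s$. The correspondence $C=\frac1d\,g\circ i_*\circ\tau^*:h(S)\to h(F)$ sends $[s]$ to the class of any point of $D_s$. We claim that
$$P_*C_*:A_0(S)\to A_1(X)$$
is bijective. It is surjective by Lemma~\ref{onto}.

For injectivity, consider the rational ruled surface $\Sigma=p^{-1}(D_s)$. The fiber class $\lambda$ and the pull-back of $\gamma$ form a basis of $A^1(\Sigma)$, with $\lambda^2=0$, $\lambda\cdot\gamma=1$ and $\gamma^2=d$. Since $\Sigma$ is cellular, its diagonal in $A^2(\Sigma\times\Sigma)$ is given by dual bases:
$$\Delta_\Sigma=pt\times\Sigma+\Sigma\times pt+\lambda\times\gamma+\gamma\times\lambda-d\,\lambda\times\lambda.$$
By (B), the class $b=q_*[\Sigma]\in A^2(X)$ does not depend on $s$, and all points of $X$ have the same class $o$. Pushing forward to $X\times X$ we get, for every line $l$ in $D$,
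\begin{equation}\label{scroll}
d\,[l\times l]=[l]\times(\gamma\cdot b)+(\gamma\cdot b)\times[l]+\kappa,
\end{equation}
where $\kappa=o\times b+b\times o-\Delta_*b$ does not depend on $l$.

Now let $\alpha=\sum n_k[s_k]$ lie in the kernel of $P_*C_*$, and choose $l_k\in D_{s_k}$. Then $\sum n_k[l_k]=0$ in $A_1(X)$, and in particular $\sum n_k=0$. By (\ref{scroll}) we get $\sum n_k[l_k\times l_k]=0$, so $C_*\alpha=0$ by Lemma~\ref{square}. The universal subscheme in $S^{[2]}\times S$ sends $C_*\alpha$ to $2\alpha$. Hence $\alpha=0$, which proves the claim.

The map $P_*C_*$ preserves degrees, so it restricts to a bijection $A_0(S)_{hom}\to A_1(X)_{hom}$. We have $h(S)\simeq\un\oplus\L^{\oplus\rho(S)}\oplus t_2(S)\oplus\L^2$, and the only Chow group of $t_2(S)$ is $A_0(S)_{hom}$, see \cite[7.2.3]{KMP}. By Remark~\ref{compare}~(1), the morphism $t_2(S)(1)\to t(X)$ induced by $P\circ C$ is thus bijective on all Chow groups. It is an isomorphism by (C). Therefore $\Mot(S)=\Mot(X)$, and this category equals $\Mot(F)$ by Thm.~\ref{fano}.
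\end{proof}

\end{document}
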